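# COMPLETE LISTS AND SHARP BOUNDS FOR DISCRETE MIURA TRANSFORMATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the invertible rational Miura transformations between three-point mappings, with no ansatz on their order or degree. For a discrete Painlevé equation they reduce to finitely many families. We list them for the four equations that Joshi, Ramani and Grammaticos treated by eliminating $\tau$-functions, and find that the elimination is exhaustive for two of these equations but not for the other two. For an arbitrary mapping, with no assumption on its singularities, we prove that one Miura transformation of degree greater than 16 forces the degrees of the iterates to grow at most like $n^2$. We also prove that no nontrivial transformation exists when the entropy exceeds $\log 3$. Both constants are optimal.

&nbsp;

A nonlinear equation can take very different forms in different dependent variables. Since the work of Miura on the KdV equation [1], the changes of variable that link such forms have been a basic tool in the study of integrable systems. For the discrete Painlevé equations (d-$\mathbb P$'s) the early examples [2] were ratios of expressions of degree one in each of $x=x(n)$ and $\overline x=x(n+1)$. Joshi, Ramani and Grammaticos [3] replaced this ansatz by a procedure: write $x$ in terms of two $\tau$-functions and eliminate one of them. The procedure produces modified equations, but does not say whether others exist.

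Much has been learned since. Sakai [4] attached a rational surface to every d-$\mathbb P$. Miura transformations have been derived from the $E_8$ lattice [5], and chains of them lead to forms whose autonomous limit is not of QRT type [6]. There are geometric methods for comparing two given d-$\mathbb P$'s [7], and the non-invertible folding transformations of the $q$-equations have been classified [8]. For autonomous plane maps of positive entropy, Blanc and Cantat [9] showed that a conjugacy can be chosen with degree bounded by a power of the degrees of the maps. As far as we know, these works give neither the list of all three-point forms of an equation nor a bound independent of the equation.

This letter provides both. We take coefficients in an algebraically closed field $K$ of characteristic zero with an automorphism $\sigma$, the up-shift. This covers autonomous, difference, $q$- and elliptic equations. A *three-point mapping* is an equation $\overline x=R(\underline x,x)$, with $R$ rational and of degree one in $\underline x$. The shift extends to the field $L=K(x,\overline x)$, which contains all the iterates $x_n$. We write $d_n$ for the degree of $x_n$ in $\overline x$. The entropy [10] is $\limsup n^{-1}\log d_n$.

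We call $y\in L$ a *Miura variable* if $K(y,\overline y)=L$. This says exactly that $y$ obeys a three-point mapping and that $x$ can be recovered rationally from $y$ and its shifts. The *degree* $m$ of the transformation is the least degree in $\overline x$ of any shift $y_k$. It vanishes only in the trivial case where $y$ is a homographic function of some $x_k$.

The equations of [3] are d-P$_{\rm II}$, the alternate d-P$_{\rm II}$ and two forms of $q$-P$_{\rm II}$:

$$\overline x+\underline x=\frac{zx+a}{1-x^2},\tag{1}$$

$$\frac{z}{1+x\overline x}+\frac{\underline z}{1+x\underline x}=\frac1x-x+\underline z+\mu,\tag{2}$$

$$(x\overline x-1)(x\underline x-1)=\frac{z\underline z}{a^2}\,\frac{x}{x-az},\tag{3}$$

$$\overline x\,\underline x=az\,\frac{x+z}{x(x-1)}.\tag{4}$$

Here $z$ is linear in $n$ in (1), (2) and exponential in (3), (4). We shall prove four statements.

**(A)** *For any d-$\mathbb P$, the classes of the Miura variables on the Sakai surface form finitely many orbits under Schlesinger translations. A variable is determined, up to homography, by its class and a bounded number of base points, and these points are permuted by the evolution.*

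**(B)** *For generic parameters, and up to homographies, shifts and Bäcklund transformations, the following table contains all the Miura variables of (1)–(4). In the last line $\xi\in K$ is any particular solution of (4).*

| Equation | Miura variables |
|---|---|
| (1) | $x,\quad (1-x)(1+\overline x),\quad (1+x)(1-\overline x)$ |
| (2) | $x,\quad \dfrac z{1+x\overline x}-\dfrac1x,\quad \dfrac z{1+x\overline x}+x$ |
| (3) | $x,\quad x-1/\overline x$ |
| (4) | $x,\quad \overline x(x-1),\quad x(\overline x-1),\quad \dfrac{x\overline x-\xi\overline\xi}{\overline x-\overline\xi},\quad \dfrac{x\overline x-\xi\overline\xi}{x-\xi}$ |

**(C)** *A three-point mapping with a nontrivial Miura transformation has entropy at most $\log3$. This value is attained.*

**(D)** *If a three-point mapping has a Miura transformation of degree $m\ge17$, then $d_n\le n^2$ for all $n\ge 0$. There is a mapping of positive entropy with $m=16$.*

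Our tool is the union of the Picard lattices of all smooth projective surfaces with function field $L$, known as the Picard–Manin lattice (see [9]). A plane model gives it an orthogonal basis $H,E_P$, indexed by the points $P$ that can be blown up, with $H^2=1$ and $E_P^2=-1$. The anticanonical degree is $\kappa(H)=3$, $\kappa(E_P)=1$. The shift acts as an isometry preserving $\kappa$. We put $\|v\|^2=-v^2$. The Hodge inequality states that $(v\cdot w)^2\ge v^2w^2$ when $v^2>0$, with equality only for proportional vectors.

Let $X,Y$ be the classes of the level curves of nonconstant functions $x,y$. Then $X^2=Y^2=0$, and $X\cdot Y$ is the degree of $L$ over $K(x,y)$, or zero if the functions are dependent. In particular $X\cdot Y$ is the degree of $y$ in $\overline x$, and $d_n=X\cdot\sigma^nX$. Thus $y$ is a Miura variable if and only if

$$Y\cdot\overline Y=1,\qquad\text{that is,}\qquad\|\overline Y-Y\|^2=2.\tag{5}$$

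Its class then determines it up to homography.

The Weyl group $W_N$ acts on $\Lambda_N=\langle H,E_1,\dots,E_N\rangle$. It is generated by the reflections $s_rv=v+(v\cdot r)r$ in the simple roots $H-E_1-E_2-E_3$ and $E_i-E_{i+1}$. By a root we mean an image of a simple root. We use three classical facts [11,12].

(i) Two bases of the Picard lattice of a surface that come from birational morphisms to the plane differ by an element of $W_N$. Conversely, for $N$ generic points, every element of $W_N$ takes such a basis to another one, again with generic points. This is Coble's Cremona action.

(ii) A root is a combination of simple roots with coefficients of one sign. If $r\cdot H>0$ then all $r\cdot E_i\ge0$, and if $r\cdot H=0$ then $r=E_i-E_j$.

(iii) The stabiliser of $H-E_1$ is the finite Weyl group of type $D_{N-1}$. In a finite Weyl group, the stabiliser of a vector is generated by reflections.

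Since $\sigma$ takes plane models to plane models, (i) shows that it agrees on any finite set of classes with an element of some $W_N$. For a Miura variable, blowing up one point of the $(y,\overline y)$ quadric gives a basis with $Y=H-E_1$ and $\overline Y=H-E_2$. So, for large $N$, the class $Y$ lies in the orbit of $H-E_1$ and $\overline Y-Y$ is a root. It follows that $\kappa(Y)=2$, and by (i) that $Y\cdot E_i\ge0$ in every basis of the $W_N$-orbit.

We also need a quick way to compute norms. Take an affine Dynkin diagram with nodes $\alpha_i$ and null vector $\sum\ell_i\alpha_i$, where the $\ell_i$ are the usual marks. For $v=\sum\ell_i\phi_i\alpha_i$ we have

$$\ell_i\,v\cdot\alpha_i=\sum_{j\sim i}\ell_i\ell_j(\phi_j-\phi_i),\qquad \|v\|^2=\sum_{\text{edges }ij}\ell_i\ell_j(\phi_i-\phi_j)^2.\tag{6}$$

So $\|v\|^2$ is the power dissipated in a network with resistances $1/(\ell_i\ell_j)$ when currents $\ell_i\,v\cdot\alpha_i$ are fed in at the nodes.

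We begin with the d-$\mathbb P$'s. Following [4], this means that $\sigma$ preserves a nine-point blow-up $S$ of the plane and has infinite order on ${\rm Pic}\,S$. It also preserves an anticanonical divisor $\sum\ell_iD_i$, whose class $\delta$ satisfies $\delta\cdot D_i=0$. The lattice $\delta^\perp/\mathbb Z\delta$ is $E_8$, and $\equiv$ will denote equality modulo $\delta$.

No positive power of $\sigma$ can fix modulo $\delta$ a class $v\in{\rm Pic}\,S$ with $v\cdot\delta>0$. Indeed, comparing squares shows that it would fix $v$ exactly. It would then fix a class $v+j\delta$ of positive square, and so have finite order.

Write the class of a Miura variable as $Y=Y_0-B$, where $Y_0\in{\rm Pic}\,S$ and $B=\sum b_PE_P$ records the base points on $S$. Put $h=Y_0\cdot\delta=2+\sum b_P$ and $\rho=\sigma Y_0-Y_0$. Condition (5) becomes

$$\|\rho\|^2+\|\sigma B-B\|^2=2.$$

The first term is even, and is nonzero by the preceding remark. Hence $\rho$ is a root of $E_8$ and $\sigma B=B$.

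The projection $t$ of $(\sigma v-v)/(v\cdot\delta)$ on the fixed space of $\sigma$ in $E_8\otimes\mathbb R$ does not depend on $v$. If $\sigma^p$ acts trivially on $E_8$ and on the $D_i$, then $\sigma^pv-v\equiv p(v\cdot\delta)t$. So $t$ is nonzero and orthogonal to the $D_i$. Writing $\rho_D$ for the projection of $\rho$ on the span of the $D_i$, we obtain

$$\|\rho_D\|^2+h^2\|t\|^2\le2.\tag{7}$$

We call the list of nonnegative integers $Y_0\cdot D_i$ the *type* of $y$. It satisfies $\sum\ell_iY_0\cdot D_i=h$ and determines $\rho_D$: in (6), a current $\ell_iY_0\cdot D_i$ flows from each $D_i$ to $\sigma D_i$. When (7) is an equality, the type determines $\rho\equiv\rho_D+ht$.

Let $M$ be the lattice, modulo $\delta$, of the classes $v$ orthogonal to all $D_i$ with $\sigma v\equiv v$. Two classes $Y_0$ with the same type and the same $\rho$ modulo $\delta$ differ by an element of $M$. For $v\in M$, the Schlesinger translation

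$$T_vw=w+(w\cdot\delta)v-\bigl(w\cdot v+\tfrac12v^2\,w\cdot\delta\bigr)\delta$$

is an isometry that commutes with $\sigma$, fixes the $D_i$, and moves $Y_0$ by $hv$ modulo $\delta$.

Now (7) bounds $h$. There are finitely many types, 240 roots, finitely many cosets of $hM$ in $M$, and finitely many values of $Y_0^2=\sum b_P^2$. Since $Y_0$ is determined by its square and its class modulo $\delta$, this proves (A).

We turn to the lists. Bäcklund transformations are understood in the sense of [4]. Here we need only those generated by the $T_v$ and by reflections in $\sigma$-invariant roots orthogonal to the $D_i$.

In each example $S$ is the $(x,\overline x)$ quadric blown up eight times, and the action of $\sigma$ is read off from the singularity patterns. We write $E_{ij\dots}=E_i+E_j+\cdots$, so that $\delta=2X+2\overline X-E_{1\dots8}$. Solving the linear conditions that define $M$ gives each time a basis $\beta,\eta$ with

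$$\beta^2=-2,\qquad\sigma\beta=\beta,\qquad\sigma\eta=\eta+\delta.$$

Hence $t\cdot\beta=0$ and $t\cdot\eta=-1$, so $\|t\|^2=2/\Delta$, where $\Delta$ is the determinant of $M$.

When $h=2$ there are no base points. If $Y$ and $Y'\equiv Y+v$ both have square zero, then

$$Y\cdot v+\tfrac12v^2\ \text{ is even}.\tag{8}$$

Thanks to the translations, only $v=0,\beta,\eta,\beta+\eta$ need be examined.

For d-P$_{\rm II}$ (compare [13]) we blow up twice over each of $(1,\infty)$, $(-1,\infty)$, $(\infty,1)$, $(\infty,-1)$, in this order. Then $\sigma\overline X=X+2\overline X-E_{5678}$ and

$$\sigma(E_1,\dots,E_8)=(\overline X-E_6,\ \overline X-E_5,\ \overline X-E_8,\ \overline X-E_7,\ E_3,\ E_4,\ E_1,\ E_2),$$

$$(D_0,\dots,D_5)=(E_1-E_2,\ E_3-E_4,\ \overline X-E_{13},\ X-E_{57},\ E_5-E_6,\ E_7-E_8).$$

The shift permutes the components as $(D_0D_4D_1D_5)(D_2D_3)$. We have $\beta=X+\overline X-E_{3456}$, $\eta=2\overline X-E_{5678}$ and $\Delta=8$. So (7) gives $h=2$ and $\|\rho_D\|^2\le1$.

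We name a type by the components met. Up to shifts the types are $\{D_2\}$, $\{D_0,D_5\}$, $\{D_0,D_1\}$ and $\{D_0,D_0\}$, with $\|\rho_D\|^2=1,1,3,5$. Only the first two survive.

The first is the type of $x$, and $s_\beta X=X+\beta$, $\sigma^2X=X+\eta$ account for all four values of $v$. The second is the type of $(1-x)(1+\overline x)$, whose class is $Y=X+\overline X-E_{17}$. Here (8) excludes $\beta$ and $\eta$, while

$$Y+\beta+\eta=\sigma^2(X+\overline X-E_{35})$$

is the class of a shift of $(1+x)(1-\overline x)$. These two variables are those obtained by eliminating one or the other $\tau$-function, and both lead to d-P$_{34}$ [2,3]. Thus d-P$_{\rm II}$ has no other modified three-point mapping.

For the alternate d-P$_{\rm II}$ we blow up four times over $(0,\infty)$ and four times over $(\infty,0)$. Then

$$\sigma\overline X=X+4\overline X-E_{1\dots8},\qquad\sigma E_i=\overline X-E_{9-i}.$$

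The components are $D_0=X+\overline X-E_{1256}$ and $D_i=E_i-E_{i+1}$ for $i=1,2,3,5,6,7$. The marks of $D_0,D_2,D_6$ are 2. The shift fixes $D_0$ and exchanges $D_i$ with $D_{8-i}$. We have $\beta=X+\overline X-E_{1234}$, $\eta=\overline X-X$ and $\Delta=4$. So $h=2$ and $\rho_D=0$, which means that the type is invariant under $\sigma$.

The possible types are therefore $\{D_0\}$, $\{D_3,D_5\}$ and $\{D_1,D_7\}$. They belong to the three variables of the table, whose classes are

$$X,\qquad 2X+\overline X-E_{1235},\qquad 2X+\overline X-E_{1567}.$$

Each satisfies $\overline Y=Y+\eta$, and hence (5). For the first, $s_\beta X=X+\beta$. For the other two, (8) excludes $\beta$ and $\beta+\eta$. The list is complete.

For this equation the elimination in [3] leads to a three-point correspondence, found earlier in [14]. A true mapping nevertheless exists. With $y=z/(1+x\overline x)-1/x$, equation (2) gives

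$$xy=\frac{y+\overline y-\mu}{z+\mu-y-\overline y},\qquad\frac{y-\mu}x=\frac{y+\underline y-\mu}{\underline z+\mu-y-\underline y},$$

and so

$$\frac{(y+\overline y-\mu)(y+\underline y-\mu)}{(y+\overline y-\mu-z)(y+\underline y-\mu-\underline z)}=y(y-\mu).\tag{9}$$

Equations of this shape are familiar (see [6]), and we make no claim of novelty for (9) itself. The third variable is related to the second by the symmetry $x\mapsto1/x$ of the family (2).

For equation (3) we place $E_1$ over $(az,\infty)$, $E_2,E_3,E_4$ over $(0,\infty)$, $E_5$ over $(\infty,a\overline z)$ and $E_6,E_7,E_8$ over $(\infty,0)$. Then $\sigma\overline X=X+3\overline X-E_{235678}$ and

$$\sigma(E_1,\dots,E_8)=(\overline X-E_5,\ \overline X-E_8,\ \overline X-E_7,\ \overline X-E_6,\ E_4,\ \overline X-E_3,\ \overline X-E_2,\ E_1),$$

$$(D_0,\dots,D_6)=(X+\overline X-E_{2367},\ E_3-E_4,\ E_2-E_3,\ \overline X-E_{12},\ X-E_{56},\ E_6-E_7,\ E_7-E_8).$$

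The components form a cycle, with $\sigma D_i=D_{i+4}$. We have $\beta=X+\overline X-E_{2345}$, $\eta=\overline X-X+E_1-E_5$ and $\Delta=7$. So $h=2$ and $\|\rho_D\|^2\le6/7$.

Two components at distance $0,1,2,3$ give $\|\rho_D\|^2=48/7,\,34/7,\,20/7,\,6/7$. After a shift, the type is therefore $\{D_0,D_3\}$, that of $x$. Now $s_\beta X=X+\beta$, and (8) excludes $\eta$. The class $Y=X+\overline X-E_{67}$ of $x-1/\overline x$ satisfies $\overline Y\equiv X-\beta+\eta$, which is the remaining case. Up to homography this is the variable of the $q$-P$_{34}$ equation of [3].

The last example, equation (4), is the only one in which base points occur. We place $E_1$ over $(1,\infty)$, $E_2$ over $(-z,0)$, $E_3,E_4$ over $(0,\infty)$, $E_5$ over $(\infty,1)$, $E_6$ over $(0,-\overline z)$ and $E_7,E_8$ over $(\infty,0)$. Then $\sigma\overline X=X+2\overline X-E_{3567}$ and

$$\sigma(E_1,\dots,E_8)=(\overline X-E_5,\ \overline X-E_6,\ \overline X-E_7,\ E_2,\ E_4,\ E_8,\ \overline X-E_3,\ E_1),$$

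$$(D_0,\dots,D_5)=(\overline X-E_{13},\ E_3-E_4,\ X-E_{36},\ \overline X-E_{27},\ E_7-E_8,\ X-E_{57}).$$

The components form a cycle, with $\sigma D_i=D_{i+2}$. We have $\beta=X+\overline X-E_{1678}$, $\eta=\overline X-X+E_{12}-E_{56}$, $\Delta=12$ and $t=\eta/6$. So $h$ is 2 or 3.

If $h=2$ then $\|\rho_D\|^2\le4/3$. Distances $0,1,2,3$ give $16/3,\,10/3,\,4/3,\,4/3$. Up to shifts we are left with $\{D_0,D_3\}$, $\{D_2,D_4\}$ and $\{D_1,D_3\}$. These are the types of $x$, $\overline x(x-1)$ and $x(\overline x-1)$, whose classes are $X$, $X+\overline X-E_{17}$ and $X+\overline X-E_{35}$. In each case $\sigma^3Y\equiv Y+\eta$. The value $v=\beta$ gives $s_\beta X$ in the first case and is excluded by (8) in the others.

If $h=3$ then $\|\rho_D\|^2\le1/2$. But $\rho_D$ is a weight of $A_5$, and nonzero weights have squared norm at least $5/6$. So $\rho_D=0$, and the type is $\{D_0,D_2,D_4\}$ or $\{D_1,D_3,D_5\}$. These are the types of $C=X+\overline X-E_7$ and $C=X+\overline X-E_3$, the nets spanned by $1,\overline x,x\overline x$ and by $1,x,x\overline x$. Both satisfy $C^2=1$ and $\|\sigma C-C\|^2=2$.

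The root $\rho$ is $\eta/2$ plus a vector of squared norm $1/2$ on the line orthogonal to $M$ and to the $D_i$. The two possible signs are exchanged by $\sigma$, and $\sigma^2C\equiv C+\eta$. After a shift, therefore, $Y_0\equiv C+j\beta$. The condition $Y_0^2=1$ requires $j(C\cdot\beta-j)$ to be divisible by 3. So $Y_0$ is a translate of $C$ or of $s_\beta C$.

The single base point is fixed by $\sigma$. It lies on no $D_i$, because $D_i$ and $\sigma D_i$ are disjoint. It is thus a point $(\xi,\overline\xi)$ with $\xi$ a solution of (4). The curves of the two nets through this point give the last two entries of the table, and they satisfy (5). This completes the proof of (B). The resulting modified equations contain a Painlevé transcendent in their coefficients, as do several equations of the Painlevé–Gambier list [15].

So far the mapping was known to be integrable. From now on it is arbitrary. Let $y$ be a Miura variable of degree $m\ge1$, shifted so that $X\cdot Y=m$. Write $X\cdot\overline Y=m+i$ and $\overline X\cdot Y=m+j$, with $i,j\ge0$.

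The classes $X+\overline Y$ and $\overline X+Y$ have squares $2(m+i)$ and $2(m+j)$, and product $2(m+1)$. If $i,j\ge1$, the Hodge inequality forces them to be equal. Otherwise we may assume $j=0$, replacing $y$ by $\overline y$ if necessary. So one of the following holds:

$$\text{(I)}\quad\overline X-X=\overline Y-Y,\qquad\qquad\text{(II)}\quad X\cdot Y=\overline X\cdot Y=m.\tag{10}$$

We put $u=X+Y$ and $r=\overline X-X$. Note that $u^2=2m$.

By the Riemann–Roch theorem, a class $v$ is effective if $v^2+\kappa(v)\ge0$ and $v\cdot Z\ge0$ for the class $Z$ of some Miura variable. The second condition ensures that $h^2(v)=0$. Effective classes have nonnegative product with $X$.

In case (I) take $v=u-r$. Then $v^2+\kappa(v)=2m-2$ and $v\cdot X=m-1$, so $v$ is effective. Since $\sigma u=3u-2v$, we get

$$d_n\le X\cdot\sigma^nu\le3^nm.$$

In case (II) put $Z_{2n}=\sigma^nX$ and $Z_{2n+1}=\sigma^nY$. The class $v=Z_j+Z_{j-1}-Z_{j+1}$ has $v^2=-2$, $\kappa(v)=2$ and $v\cdot Z_j=0$, so it is effective. The numbers $X\cdot Z_j$ then grow no faster than a Fibonacci sequence, and the entropy is at most $\log\frac{3+\sqrt5}2<\log3$. This proves the bound in (C).

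To attain it, we compose Adler's map [16] with a homography:

$$\overline x=x-\frac1{x+y},\qquad\overline y=1+\Bigl(y+\frac1{x+y}\Bigr)^{-1}.\tag{11}$$

Since $\overline x$ is homographic in $y$ and $\overline y$ in $x$, both $x$ and $y$ are Miura variables. The equation for $x$ is

$$\Bigl(\frac1{x-\overline x}-x-1\Bigr)\Bigl(\frac1{\underline x-x}-x\Bigr)=1.$$

The only curve contracted by (11) is $x+y=0$. Its images $(\infty,1),(\infty,2),(\infty,3/2),\dots$ never reach the only point of indeterminacy, $(\infty,\infty)$. Hence no cancellation occurs under iteration [17]. The degrees are the entries of $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)^n$, and $d_n=(3^n-1)/2$. The Hodge inequality gives (I) as before, so $X\cdot\sigma^kY=d_{|k|}+1$ and the transformation is nontrivial.

We come to (D). Suppose that $d_n>n^2$ for some $n$. We must show that $m\le16$. The plan is to describe the evolution by a Dynkin diagram, and to bound $m$ using an affine subdiagram together with one more node.

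Choose $N$ large and $w\in W_N$ agreeing with $\sigma$ on $Y$ and on $X,\dots,\sigma^{n-1}X$. The roots orthogonal to $X$ and $Y$ form a finite root system $\Phi$. By (iii), its Weyl group $W(\Phi)$ is the common stabiliser of $X$ and $Y$.

In case (I) we have $r\cdot X=r\cdot Y=1$, and $s_r$ acts on $X,Y$ as $w$ does. In case (II) put $r'=s_r(\overline Y-Y)$. Then

$$r\cdot X=r'\cdot Y=1,\qquad r\cdot Y=r'\cdot X=0,$$

and $s_rs_{r'}$ acts on $X,Y$ as $w$ does. Setting $r'=r$ in case (I), we see that $w$ lies in the group generated by $W(\Phi)$, $s_r$ and $s_{r'}$.

Choose simple roots $\Pi$ for $\Phi$. Replace $r$ and $r'$ by their $W(\Phi)$-conjugates that have nonnegative product with all of $\Pi$. This changes neither the group nor their products with $X,Y$. Let $\Gamma=\Pi\cup\{r,r'\}$.

In case (II) the vector $r-r'$ is nonzero and orthogonal to $u$. It has negative square, so $r\cdot r'\ge-1$. We treat $r\cdot r'=-1$ separately, as case (III). There $r-r'$ is a root orthogonal to $u$, whose reflection exchanges $r$ and $r'$. We then enlarge $\Phi$ to the finite system of all roots orthogonal to $u$, choose $\Pi$ and conjugate $r$ afresh, and put $\Gamma=\Pi\cup\{r\}$. In this case we retain only $u\cdot r=1$ and $u\cdot\Pi=0$.

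In all three cases $\Gamma$ is a linearly independent set of roots with nonnegative mutual products, and $w$ belongs to the group generated by their reflections. The differences $w^{j+1}X-w^jX$ lie in the span of $\Gamma$ and have norm $\sqrt2$. If this span were negative semidefinite, the triangle inequality would give $2d_n=\|w^nX-X\|^2\le2n^2$. Hence some connected component of $\Gamma$ is neither finite nor affine.

If two roots of $\Gamma$ have product at least 3, their sum has square at least 2, and its product with $u$ is 0, 1 or 2. The Hodge inequality then gives $m\le1$. Otherwise the component properly contains an affine diagram $A$, together with a root $e\notin A$ joined to $A$.

Let $\delta'$ be the null vector of $A$. We claim that, in a suitable basis of the $W_N$-orbit,

$$\delta'=k\delta,\qquad\delta=3H-E_1-\dots-E_9,\qquad k\ge1.$$

Since $\delta'$ is nonzero and isotropic with $u\cdot\delta'\ge0$, we have $\delta'\cdot H>0$ in every such basis. Choose one that minimises $\delta'\cdot H$, and order the numbers $\delta'\cdot E_i$ decreasingly. Then $\delta'$ has nonnegative product with every simple root of $W_N$. For $\alpha\in A$ the vectors $\alpha+j\delta'$ are roots, positive for large $j$, so $\delta'$ is a nonnegative combination of simple roots. As $\delta'^2=0$, it is orthogonal to every simple root in its support. The support is therefore affine, and the only affine subdiagram available is $E_8^{(1)}$. This proves the claim (compare [12], chapter 5).

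For any class $v$ we have

$$v\cdot\delta=\kappa(v)+\sum_{j>9}v\cdot E_j.\tag{12}$$

By (12) and (ii), each root of $A$ either lies in $\Lambda_9$ or equals $E_i-E_j$ with $i,j>9$. Roots of these two kinds are orthogonal and $A$ is connected, so $A\subset\Lambda_9$.

Formula (12) also shows that $h=X\cdot\delta$ and $h'=Y\cdot\delta$ are at least 2. In cases (I) and (II) it follows that $r$ and $r'$ belong to $A$, with marks $\ell=kh$ and $\ell'=kh'$. In case (III), $r$ belongs to $A$ with mark $k(h+h')$. Thus $e\in\Pi$.

Put $c=e\cdot\delta\ge1$. The class $2\delta+ce$ has square $2c^2$ and product $2(h+h')$ with $u$. The Hodge inequality gives

$$mc^2\le(h+h')^2.\tag{13}$$

We are done unless $h+h'>4c$, which we now assume. Then some mark is at least 3, so $A$ is of type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$.

Consider first $A=E_8^{(1)}$ in cases (I) and (II). Let $X_0,Y_0$ be the projections of $X,Y$ on $\Lambda_9$. By (12),

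$$X_0^2\le(h-2)^2,\qquad Y_0^2\le(h'-2)^2,\qquad m\le X_0\cdot Y_0.$$

The vector $v=X_0/h-Y_0/h'$ is orthogonal to $\delta$, so it lies in the span of $A$. In (6) it corresponds to a current $k$ between $r$ and $r'$. If $\Omega$ is the resistance between these nodes, then $hh'\|v\|^2=\ell\ell'\Omega$. Expanding $v^2$ gives

$$2m\le hh'\bigl[(1-2/h)^2+(1-2/h')^2\bigr]+\ell\ell'\Omega.\tag{14}$$

If $h=h'=6$, then $r=r'$ and the right-hand side is 32. Otherwise the first term is at most its value at $(5,6)$, which is less than 25. Adding resistances along the three arms shows that a node of mark $\ell\ge2$ is at resistance at most $2/(3\ell)$ from the branch node. So the second term is at most $\frac23(\ell+\ell')\le8$, and again $m\le16$.

In the remaining cases, the size of the marks and the inequality $h+h'>4c$ force $k=c=1$. So $e$ is joined to a single node of $A$, of mark 1. By (12) and (ii), we may renumber the $E_j$ with $j>9$ so that $e\in\Lambda_{10}$.

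Let $V$ be the span of $A$ and $e$. Its orthogonal complement is negative definite and contains $Q=\delta-E_{10}$, with $Q^2=-1$. If $u_V$ is the projection of $u$ on $V$, then

$$2m\le u_V^2-(u\cdot Q)^2,\qquad X\cdot Q\ge2,\qquad Y\cdot Q\ge2,\tag{15}$$

the last two inequalities coming from (12).

Removing from $A$ the neighbour of $e$ leaves a finite diagram. The vector of $V$ dual to a node of mark $\ell\ge2$ is

$$\omega=\ell(2\delta+e)+\varpi,\qquad\omega^2=2\ell^2-\|\varpi\|^2,$$

where $\varpi$ is the dual vector of that node in the finite diagram. The numbers $-\varpi\cdot\varpi'$ are the entries of the inverse Cartan matrix, and are positive.

In case (III), $A$ is $E_8^{(1)}$ and $u_V=\omega$ for the node of mark 5 or 6. So $u_V^2$ is $50-20$ or $72-30$, and (15) gives $m\le13$.

In cases (I) and (II), $A$ is $E_6^{(1)}$ or $E_7^{(1)}$, and

$$u_V^2=2(h+h')^2-\|\varpi+\varpi'\|^2.$$

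All entries of the inverse Cartan matrix between nodes of mark 3 are at least 6. So $u_V^2\le50-6$ if $h+h'=5$, and $u_V^2\le72-24$ if $h=h'=3$. In both cases (15) gives $2m\le48-16=32$.

There remains $A=E_7^{(1)}$ with, say, $h=4$. For the branch node, $\varpi$ lies in the root lattice and $\|\varpi\|^2=12$. So $\omega$ is integral and $\omega^2=20$. Write

$$X=\omega+f-gQ-\sum_{j>10}b_jE_j,\qquad2\le g=X\cdot Q\le4,\qquad\sum b_j=g-2,$$

where $f\in\Lambda_{10}$ is orthogonal to $V$ and $Q$. Such vectors form the complement of $E_7$ in $E_8$, which is generated by a root. So $\|f\|^2$ is twice a square. But $X^2=0$ gives $\|f\|^2=20-g^2-\sum b_j^2$, which is 16 for $g=2$ and 10 for $g=3$. Hence $g=4$ and $u\cdot Q\ge6$.

For $h'=2$ we have $u_V^2\le72-12$. For $h'=3$ the mixed entry of the inverse Cartan matrix is at least 8, so $u_V^2\le98-34$. In either case (15) gives $2m\le28$. For $h'=4$ the argument applies to $Y$ as well, and $2m\le80-64$. This establishes $m\le16$ in every case.

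The case $h=h'=3$ shows where to look for equality. Blow up nine generic points of a quadric with rulings $X,\overline X$, and put

$$Y=17X+16\overline X-12E_{14}-4E_{2356}-8E_{789}.\tag{16}$$

Record $X\cdot Y$, $\overline X\cdot Y$ and the multiplicities, with exponents denoting repetition. Reflections in roots $X-E_{ij}$ and $\overline X-E_{ij}$ reduce these data as follows:

$$(16,17;12^2,8^3,4^4)\to(16,9;8^3,4^6)\to(6,9;5,4^5,1^3)\to(6,2;2^5,1^4)\to(1,2;1^4)\to(1,0).$$

By (i), $Y$ is the class of the level curves of a function $y$. The seven roots

$$X-E_{12},\ E_2-E_3;\qquad X-E_{45},\ E_5-E_6;\qquad X-E_{78},\ E_8-E_9,\ E_7-E_8$$

are orthogonal to $X$ and $Y$. They form three arms attached to $r=\overline X-X$, and $r\cdot X=r\cdot Y=1$. Let $w$ be the product of the eight reflections, with $s_r$ applied last. Then $wX=\overline X$ and $wY=Y+r$.

Take for $K$ the algebraic closure of the field of moduli of the nine points, and for $\sigma$ the Cremona action of $w$. By (5), both $x$ and $y$ are Miura variables. Since $Y-X$ is invariant, $X\cdot\sigma^kY=d_{|k|}+16$, so $m=16$. The characteristic polynomial of $w$ on the span of the eight roots is the Coxeter polynomial of their diagram,

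$$(\lambda^2+\lambda+1)(\lambda^6-\lambda^4-\lambda^3-\lambda^2+1).$$

The second factor is negative at $\lambda=1$, so $w$ has an eigenvalue greater than 1. As $\sigma$ preserves the surface, the entropy is the logarithm of the spectral radius of $w$, and is positive. This completes the proof of (D).

The estimate $d_n\le n^2$ cannot be improved either. For the alternate d-P$_{\rm II}$ we have $d_n=\frac12\|n\eta\|^2=n^2$, while the Bäcklund transform with class $\equiv X+j\beta$ has degree $j^2$.

To conclude, the search for invertible Miura transformations between three-point mappings comes down to the single condition (5). For a d-$\mathbb P$ this is a finite problem. Solving it shows that the $\tau$-function elimination of [3] is exhaustive for (1) and (3), and supplies the missing transformations for (2) and (4). For a mapping of positive entropy, (10) and (D) show that an ansatz of degree 17 in $x$ and 16 in $\overline x$ finds every transformation up to a shift, however complicated the mapping.

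Conversely, one transformation of degree at least 17 proves that the entropy vanishes. If the mapping also has unbounded degrees and a space of initial conditions, it is then a d-$\mathbb P$ in the sense of Mase's classification [18]. The example (16) is non-autonomous, and we do not know the best constant for autonomous mappings. Non-invertible transformations, and modified equations that are correspondences, lie outside the scope of these results.
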